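\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\rest}{{\upharpoonright}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Reconstructing the topology of the clone of the random graph]{Reconstructing the topology of the polymorphism clone of the random graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The polymorphisms of a countable structure form a function clone, which has an algebraic structure given by composition and a topology given by pointwise convergence. Bodirsky, Pinsker, and Pongr\'acz proved that for the random graph the former determines the latter: every isomorphism from its polymorphism clone onto a closed function clone on a countable set is a homeomorphism. We give an elementary proof of about one page, which uses nothing about the automorphism group and yields automatic continuity as well. We also give a short proof of their theorem on monoids of self-embeddings.
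\end{abstract}

\maketitle

\section{Introduction}

A \emph{function clone} is a collection of finitary operations on a set which includes the projections and in which operations can be composed. The example of interest here is the \emph{polymorphism clone} $\Pol(\Gamma)$ of a relational structure $\Gamma$, whose elements are the homomorphisms $\Gamma^n\to\Gamma$ for $n\geq 1$. If $\Gamma$ is countable and $\omega$-categorical, then the composition and the topology of $\Pol(\Gamma)$ together determine $\Gamma$ up to primitive positive bi-interpretability~\cite{TopoBirk}. One would like to know when the topology is redundant in this statement, which leads to two questions about a given function clone.
\begin{itemize}
\item (Automatic Homeomorphicity) Is each of its isomorphisms onto a closed function clone on a countable set a homeomorphism?
\item (Automatic Continuity) Is each of its actions on a countable set continuous?
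\end{itemize}

The study of these questions was begun by Bodirsky, Pinsker, and Pongr\'acz~\cite{BPP}, whose article culminates in a positive answer to the first one for the polymorphism clone of the random graph. Their proof climbs from the automorphism group through two monoids to the clone. We show that both questions can be answered for this clone directly, by embedding two explicit graphs into the random graph. Continuity then comes from the pigeonhole principle, and openness from a single equation.

\section{Notions, Background, and Results}

\subsection{Function clones and topological clones}

We write $\mathscr O_D$ for the clone of all finitary operations on a set $D$, and $\pi^n_1,\dots,\pi^n_n$ for the $n$-ary projections. A \emph{clone homomorphism} is a map $\xi$ which preserves arities and projections and satisfies
$$\xi(f(g_1,\dots,g_n))=\xi(f)(\xi(g_1),\dots,\xi(g_n)).$$
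The \emph{topology of pointwise convergence} on $\mathscr O_D$ has as a subbasis the sets $\{f\colon D^n\to D \mid f(a)=b\}$, where $n\geq 1$, $a\in D^n$, and $b\in D$. Function clones, transformation monoids, and permutation groups on $D$ carry the subspace topology. More generally, a \emph{topological clone} is an abstract clone with a topology in which composition is continuous and the elements of each arity form a clopen set; this notion is only needed in Section~\ref{sect:more}.

\subsection{Reconstruction notions}

\begin{definition}[\cite{BPP}]
Let $D$ be countably infinite. A closed function clone on a countable set has
\begin{itemize}
\item \emph{automatic homeomorphicity} iff all of its isomorphisms onto closed subclones of $\mathscr O_D$ are homeomorphisms;
\item \emph{automatic continuity} iff all of its homomorphisms into $\mathscr O_D$ are continuous.
\end{itemize}
For monoids and for groups, one replaces $\mathscr O_D$ by $D^D$ and by the symmetric group on $D$, respectively.
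\end{definition}

\subsection{The situation for the random graph}

Graphs are undirected and have no loops. The \emph{random graph} $(V;E)$ is the unique countable graph, up to isomorphism, with the \emph{extension property}: for any disjoint finite sets $A,B$ of vertices, some vertex outside $A\cup B$ is adjacent to all of $A$ and to none of $B$ (see~\cite{CameronRandom}). We view $V^n$ as a graph in which two tuples are adjacent iff they are adjacent in every coordinate. The $n$-ary polymorphisms are then the graph homomorphisms from $V^n$ to $(V;E)$.

Two methods have been used to reconstruct the topology of $\Pol(V;E)$.

The first is that of~\cite{BPP}. It starts from the small index property of $\Aut(V;E)$~\cite{HHLS}, which rests on Hrushovski's extension theorem~\cite{Hrushovski}. Continuity is lifted to the self-embeddings by back-and-forth arguments, and from there to the endomorphisms and polymorphisms by means of \emph{gates}, which are obtained as Fra\"iss\'e limits. Openness is derived from the topological Birkhoff theorem~\cite{TopoBirk} and an analysis of congruences on subalgebras of finite powers. Pech and Pech~\cite{PechGates} extended this method to other homogeneous structures.

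The second is due to Elliott, Jonu\v{s}as, Mitchell, P\'eresse, and Pinsker~\cite{EJMPP}, building on~\cite{EJMMMP}. They show that $\End(V;E)$ has only one Polish semigroup topology, and then pass to the clone. The lower bound on such a topology comes from computing the Zariski topology. The upper bound comes from \emph{property $\mathbf X$}, which requires the construction of special endomorphisms and reduces the problem to the theory of Polish groups. Their proof of automatic continuity needs in addition the theorems of Hrushovski and of Kechris and Rosendal~\cite{KR}.

\subsection{Results}

Our main contribution is a new proof of the following.
\begin{itemize}
\item $\Pol(V;E)$ has automatic homeomorphicity \cite[Theorem~52]{BPP}. In fact, all of its homomorphisms into $\mathscr O_D$ for countable $D$ are continuous, and the injective ones are homeomorphisms onto their images (Theorem~\ref{thm:main}).
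\end{itemize}
The proof occupies Sections~\ref{sect:extend}--\ref{sect:twins}. The only fact it quotes is that the extension property characterizes the random graph.

Three of its ingredients have precedents. Lemma~\ref{lem:extend} is a standard construction, used for extending homomorphisms in~\cite{BDD,DM}. The pigeonhole principle is applied to an almost disjoint family in \cite[Theorem~25]{BPP}, for clones containing all unary functions. Pairs of functions which differ at just one point are used to compute Zariski topologies in \cite[Lemma~5.3]{EJMMMP} and~\cite{EJMPP}. What we add is the graph on the binary tree in Lemma~\ref{lem:tree}, which makes the pigeonhole argument work in the presence of edges, and equation~\eqref{eq:switch}.

The rest of the article is not needed for Theorem~\ref{thm:main}. It contains the following.
\begin{itemize}
\item The same argument handles homomorphisms into second countable topological clones. It also gives automatic continuity for the endomorphism monoid of the random partial order, which is listed as unknown in~\cite{BE} (Section~\ref{sect:more}).
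\item The main result of~\cite{BPP} on monoids, which lifts automatic homeomorphicity from automorphisms to self-embeddings \cite[Theorem~21]{BPP}, has a short proof too (Section~\ref{sect:monoids}).
\end{itemize}
We do not revisit the counterexamples in~\cite{BPP}, or its results on clones of essentially injective functions.

\section{Topological Clones}\label{sect:clones}

\subsection{Extending homomorphisms}\label{sect:extend}

\begin{lemma}\label{lem:extend}
Every countable graph $\Gamma$ has an embedding $e$ into $(V;E)$ such that each homomorphism $\phi\colon\Gamma\to(V;E)$ equals $u\circ e$ for some $u\in\End(V;E)$.
\end{lemma}

\begin{proof}
Set $\Gamma_0:=\Gamma$. Obtain $\Gamma_{k+1}$ from $\Gamma_k$ by adding, for every finite set $A$ of vertices of $\Gamma_k$, a new vertex $v_A$ whose neighbors are exactly the elements of $A$. The union of the $\Gamma_k$ is countable and has the extension property, so we may identify it with $(V;E)$. Let $e$ be the inclusion. A homomorphism $\Gamma_k\to(V;E)$ extends to $\Gamma_{k+1}$: send $v_A$ to any common neighbor of the image of $A$. Starting from $\phi$ and taking the union of these extensions gives $u$.
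\end{proof}

\subsection{Trees and continuity}\label{sect:trees}

Fix $n\geq1$ and list $V^n$ as $a_0,a_1,\dots$ without repetitions. For an infinite binary sequence $s\in2^\omega$, let $s\rest i$ be the string of its first $i$ entries. We call a family $(g_s)_{s\in2^\omega}$ of $n$-ary polymorphisms \emph{coherent} iff $s\rest i=t\rest i$ implies $g_s(a_i)=g_t(a_i)$ for all $s,t,i$.

\begin{lemma}\label{lem:tree}
There are $n$-ary polymorphisms $(f_s)_{s\in2^\omega}$ of $(V;E)$ such that for every coherent family $(g_s)_{s\in2^\omega}$ there is an endomorphism $u$ with $g_s=u\circ f_s$ for all $s\in 2^\omega$.
\end{lemma}

\begin{proof}
We draw a copy of $V^n$ along every branch of the binary tree. That is, let $T$ be the graph whose vertices are the finite binary strings, and whose edges are the pairs $\{s\rest i,s\rest j\}$ such that $s\in2^\omega$ and $a_i$ is adjacent to $a_j$. Embed $T$ into $(V;E)$ by a map $e$ as in Lemma~\ref{lem:extend}. Then $f_s(a_i):=e(s\rest i)$ defines a polymorphism for each $s$.

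If $(g_s)_{s\in 2^\omega}$ is coherent, then $\phi(s\rest i):=g_s(a_i)$ is a well-defined map on $T$. It preserves edges because every $g_s$ does. Hence $\phi=u\circ e$ for an endomorphism $u$, and this says that $g_s=u\circ f_s$ for all $s$.
\end{proof}

\begin{lemma}\label{lem:continuous}
If $D$ is countable, then every clone homomorphism $\xi\colon\Pol(V;E)\to\mathscr O_D$ is continuous.
\end{lemma}

\begin{proof}
Given $n\geq 1$ and $d\in D^n$, it suffices to find $m$ such that $\xi(g)(d)=\xi(h)(d)$ whenever the $n$-ary polymorphisms $g,h$ agree on $a_0,\dots,a_{m-1}$.

Take $(f_s)_{s\in 2^\omega}$ from Lemma~\ref{lem:tree}. Since $D$ is countable, there are distinct $s,t\in2^\omega$ with $\xi(f_s)(d)=\xi(f_t)(d)$. Choose $m$ with $s\rest m\neq t\rest m$, and let $g,h$ agree on $a_0,\dots,a_{m-1}$. For $r\in2^\omega$, set $g_r:=h$ if $r\rest m=t\rest m$, and $g_r:=g$ otherwise. This family is coherent: for $i<m$ all its members agree on $a_i$, and for $i\geq m$ the string $r\rest i$ determines $g_r$. So there is an endomorphism $u$ with $g=u\circ f_s$ and $h=u\circ f_t$, and
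\[
\xi(g)(d)=\xi(u)\big(\xi(f_s)(d)\big)=\xi(u)\big(\xi(f_t)(d)\big)=\xi(h)(d).\qedhere
\]
\end{proof}

\subsection{Twins and openness}\label{sect:twins}

\begin{lemma}\label{lem:open}
Every injective clone homomorphism $\xi\colon\Pol(V;E)\to\mathscr O_D$ is an open map onto its image.
\end{lemma}

\begin{proof}
Let $a\in V^n$ and $b\in V$, and let $U$ be the set of $n$-ary polymorphisms $f$ with $f(a)=b$. As $\xi$ is injective and such sets form a subbasis, we only have to show that $\xi[U]$ is open in the image of $\xi$.

Add to the graph $V^n$ a twin of $a$, i.e., a new vertex $a'$ with the same neighbors as $a$. By Lemma~\ref{lem:extend}, the resulting graph has an embedding $e$ into $(V;E)$. Let $p$ be the restriction of $e$ to $V^n$, and let $q$ agree with $p$ except that $q(a):=e(a')$. For $x\in V^n$ and $y\in V$, set
$$w(x,y):=\begin{cases}q(x)&\text{if }y=b,\\ p(x)&\text{otherwise.}\end{cases}$$
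If $x,x'\in V^n$ are adjacent, then each of $p(x),q(x)$ is adjacent to each of $p(x'),q(x')$. Hence $p$, $q$, and $w$ are polymorphisms. Since $p$ and $q$ differ only at $a$, every $n$-ary polymorphism $f$ satisfies
\begin{equation}\label{eq:switch}
w(\pi^n_1,\dots,\pi^n_n,f)=\begin{cases}q&\text{if }f\in U,\\ p&\text{otherwise.}\end{cases}
\end{equation}
By injectivity of $\xi$, there is $d\in D^n$ with $\xi(p)(d)\neq\xi(q)(d)$. Applying $\xi$ to~\eqref{eq:switch} and evaluating at $d$, we get
$$f\in U\iff \xi(w)\big(d,\xi(f)(d)\big)=\xi(q)(d).$$
Thus the value of $\xi(f)$ at $d$ decides whether $\xi(f)\in\xi[U]$, and so $\xi[U]$ is open in the image.
\end{proof}

\begin{theorem}\label{thm:main}
Let $D$ be countable. Every clone homomorphism from $\Pol(V;E)$ into $\mathscr O_D$ is continuous, and every injective one is a homeomorphism onto its image. In particular, $\Pol(V;E)$ has automatic homeomorphicity and automatic continuity.
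\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:continuous} and~\ref{lem:open}.
\end{proof}

\subsection{Other topologies and the random partial order}\label{sect:more}

To reach the more general setting of~\cite{EJMPP}, one replaces the pigeonhole principle by the existence of an accumulation point.

\begin{proposition}\label{prop:second}
Let $\xi$ be a homomorphism from $\Pol(V;E)$ into a topological clone $\mathbf C$.
\begin{enumerate}
\item If $\mathbf C$ is second countable, then $\xi$ is continuous.
\item If $\mathbf C$ is $T_1$ and $\xi$ is injective, then $\xi$ is an open map onto its image.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix $n$, and take $(f_s)_{s\in2^\omega}$ from Lemma~\ref{lem:tree}. The pairs $(s,\xi(f_s))$ form an uncountable subspace of the second countable space $2^\omega\times\mathbf C$, so they are not all isolated. Hence there are $s\in 2^\omega$ and a sequence of points $t_k\neq s$ such that $t_k\to s$ and $\xi(f_{t_k})\to\xi(f_s)$. Let $m_k$ be least with $t_k\rest m_k\neq s\rest m_k$. Passing to a subsequence, we may assume that $m_0<m_1<\cdots$. Then none of the strings $t_k\rest m_k$ extends another.

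Suppose that $\xi$ is discontinuous at an $n$-ary polymorphism $g$. Then there is a neighborhood $W$ of $\xi(g)$ such that for every $k$ some polymorphism $h_k$ with $\xi(h_k)\notin W$ agrees with $g$ on $a_0,\dots,a_{m_k-1}$. For $r\in 2^\omega$, set $g_r:=h_k$ if $r$ extends $t_k\rest m_k$, and $g_r:=g$ if there is no such $k$. This family is coherent, since $g_r(a_i)$ equals $h_k(a_i)$ if $r\rest i$ extends $t_k\rest m_k$, and equals $g(a_i)$ if $r\rest i$ extends none of these strings. With $u$ as in Lemma~\ref{lem:tree} we obtain
$$\xi(h_k)=\xi(u)\circ\xi(f_{t_k})\longrightarrow\xi(u)\circ\xi(f_s)=\xi(g),$$
a contradiction.

(2) Let $U,p,q,w$ be as in the proof of Lemma~\ref{lem:open}. By~\eqref{eq:switch}, the set $\xi[U]$ consists of those $n$-ary $c$ in the image of $\xi$ for which $\xi(w)(\pi^n_1,\dots,\pi^n_n,c)\neq\xi(p)$. This is an open condition on $c$.
\end{proof}

The \emph{random partial order} $(P;<)$ is the unique countable partial order, up to isomorphism, which realizes every one-point extension of each of its finite suborders.

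\begin{corollary}
Let $R$ be one of the relations $<$ and $\leq$ on $P$. Then every homomorphism from $\End(P;R)$ into a second countable topological semigroup is continuous, and so is every homomorphism from $\Pol(P;R)$ into a second countable topological clone.
\end{corollary}

\begin{proof}
The proof of Proposition~\ref{prop:second}\,(1) relies only on Lemma~\ref{lem:tree}, and for $n=1$ it involves only unary functions. So it suffices to prove that lemma for $(P;R)$.

List $P^n$ as $a_0,a_1,\dots$ without repetitions, and relate $s\rest i$ to $s\rest j$ whenever $R$ holds between $a_i$ and $a_j$ in every coordinate. This relation has no cycles other than loops, since they would yield cycles in the product order on $P^n$. Hence it generates a partial order $T$ on the finite binary strings. As $R$ is transitive, every coherent family defines an $R$-preserving map $\phi\colon T\to P$ by $\phi(s\rest i):=g_s(a_i)$.

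Now enlarge $T$ in $\omega$ steps. In each step, take finite and possibly empty sets $A<B$ of points already present, and add a point $v$ with $A<v<B$ and with only those comparabilities which this forces. We arrange that every such pair in the union is treated infinitely often. The union then realizes all one-point extensions of its finite suborders, so we may identify it with $P$ and set $f_s(a_i):=s\rest i$. It remains to extend $\phi$ in each step. Send $v$ to a common element of $\phi[A]$ and $\phi[B]$ if there is one, which can only happen when $R$ is $\leq$. Otherwise $\phi[A]<\phi[B]$, and we send $v$ to a point strictly between these sets.
\end{proof}

\section{Topological Monoids}\label{sect:monoids}

A relational structure $\Delta$ is \emph{homogeneous} iff each \emph{partial isomorphism}, i.e., each isomorphism between finite substructures, extends to an automorphism. Its monoid $\Emb(\Delta)$ of self-embeddings is then the closure of $\Aut(\Delta)$. A permutation group has \emph{no algebraicity} iff the pointwise stabilizer of any finite set fixes no point outside this set. Following~\cite{BPP}, we say that $\Delta$ has the \emph{joint extension property} iff the following holds: whenever partial isomorphisms $a_1,a_2$ have the same domain and their inverses agree on $\Ima(a_1)\cap\Ima(a_2)$, and $x$ is a point outside that domain, then $a_1,a_2$ extend to partial isomorphisms which take the same value at $x$.

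We quote two classical facts. Recall that $\Age(\Delta)$ is the class of finite structures which embed into $\Delta$.
\begin{itemize}
\item (Fra\"iss\'e; see \cite[Section~7.1]{Hodges}.) Let $\mathcal K$ be a hereditary class of finite relational structures with countably many isomorphism types and with the joint embedding and amalgamation properties. Up to isomorphism, there is exactly one countable structure $\Gamma$ with age $\mathcal K$ such that for all $A\subseteq B$ in $\mathcal K$, every embedding of $A$ into $\Gamma$ extends to $B$. This \emph{Fra\"iss\'e limit} is also the unique countable homogeneous structure with age $\mathcal K$.
\item (See \cite[(2.15)]{Oligo}.) The automorphism group of a countable homogeneous relational structure has no algebraicity if and only if its age has \emph{strong amalgamation}, i.e., amalgams can be formed without identifying points outside the common substructure.
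\end{itemize}

Throughout this section, $\Delta$ is a homogeneous relational structure on a countably infinite set $D$ which has the joint extension property, and $\Aut(\Delta)$ has no algebraicity.

As in \cite[Lemma~12]{BPP}, which builds on Lascar~\cite{Lascar}, we reduce the problem to endomorphisms of $\Emb(\Delta)$ that fix all automorphisms. The embeddings in Lemma~\ref{lem:generic} also come from~\cite{BPP}, and the argument that they are fixed is close to those in~\cite{BTV,PechSaturated}. The main simplification is in Lemma~\ref{lem:identity}, where a pair of embeddings which differ at one point replaces the eight-step back-and-forth construction of \cite[Lemma~19]{BPP}.

\subsection{Endomorphisms fixing the automorphisms}

Let $\Phi$ be an injective endomorphism of the monoid $\Emb(\Delta)$ with $\Phi(\alpha)=\alpha$ for all $\alpha\in\Aut(\Delta)$.

\begin{lemma}\label{lem:generic}
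For all distinct $x,y\in D$ there is $e\in\Emb(\Delta)$ such that $\Phi(e)=e$, $x\in\Ima(e)$, and $y\notin\Ima(e)$.
\end{lemma}

\begin{proof}
The expansions of the structures in $\Age(\Delta)$ by an arbitrary unary predicate form a class with strong amalgamation, since $\Age(\Delta)$ is such a class. Let $(\Gamma,U)$ be its Fra\"iss\'e limit; then $\Aut(\Gamma,U)$ has no algebraicity. For $A\subseteq B$ in $\Age(\Delta)$, every embedding of $A$ into $\Gamma$ extends to an embedding of $B$ which sends the new points into $U$. Hence both $\Gamma$ and its substructure on $U$ are isomorphic to $\Delta$. The substructure of $\Delta$ on $\{x,y\}$, expanded by the predicate $\{x\}$, embeds into $(\Gamma,U)$. By homogeneity, we may therefore identify $\Gamma$ with $\Delta$ in such a way that $x\in U$ and $y\notin U$. Let $e$ be a self-embedding of $\Delta$ with image $U$.

Let $z\in D$, and let $\alpha\in\Aut(\Delta,U)$ fix $e(z)$. Then $\beta:=e^{-1}\alpha e$ is an automorphism of $\Delta$ which fixes $z$. From $\alpha e=e\beta$ we get $\alpha\Phi(e)=\Phi(e)\beta$, so $\alpha$ fixes $\Phi(e)(z)$. Since this holds for all such $\alpha$ and $\Aut(\Delta,U)$ has no algebraicity, $\Phi(e)(z)=e(z)$.
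\end{proof}

\begin{lemma}\label{lem:identity}
$\Phi$ is the identity.
\end{lemma}

\begin{proof}
Fix $y\in D$. There are $p,q\in\Emb(\Delta)$ which differ at $y$ and nowhere else. To construct them, pick $y'\neq y$ in the orbit of $y$, start with the partial isomorphisms $y\mapsto y$ and $y\mapsto y'$, and apply the joint extension property to the other points of $D$ one at a time. Its hypothesis persists, because each new common value lies outside both of the previous images.

Given $x\neq y$, take $e$ from Lemma~\ref{lem:generic}. Then $pe=qe$, so $\Phi(p)e=\Phi(q)e$, and hence $\Phi(p)(x)=\Phi(q)(x)$. As $\Phi$ is injective, it follows that $\Phi(p)$ and $\Phi(q)$ also differ at $y$ and nowhere else. Consequently, for all $g\in\Emb(\Delta)$,
$$y\notin\Ima(g)\iff pg=qg\iff\Phi(p)\Phi(g)=\Phi(q)\Phi(g)\iff y\notin\Ima(\Phi(g)).$$
Since $y$ was arbitrary, $\Phi(g)$ always has the same image as $g$.

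Now let $g\in\Emb(\Delta)$ and $x\in D$. By the above, $\Phi(g)(x)=g(y)$ for some $y\in D$. Suppose that $y\neq x$, and take $e$ from Lemma~\ref{lem:generic}. Then $g(y)$ lies in the image of $\Phi(g)e=\Phi(ge)$, which is the image of $ge$. As $g$ is injective, $y\in\Ima(e)$, a contradiction. So $\Phi(g)=g$.
\end{proof}

\subsection{From the group to the monoid}

\begin{theorem}\label{thm:monoid}
Let $\Delta$ be a countably infinite homogeneous relational structure with the joint extension property. If $\Aut(\Delta)$ has no algebraicity and has automatic homeomorphicity, then $\Emb(\Delta)$ has automatic homeomorphicity.
\end{theorem}

\begin{proof}
Let $\xi$ be an isomorphism from $\Emb(\Delta)$ onto a closed submonoid $\mathscr M$ of $X^X$, where $X$ is countably infinite. It maps $\Aut(\Delta)$ onto the group of those permutations $\gamma$ of $X$ for which $\gamma,\gamma^{-1}\in\mathscr M$. This group is closed in the symmetric group, so $\xi$ restricts to a homeomorphism between the two groups. Continuity at the identity, in both directions, provides finite sets $F_x\subseteq D$ for $x\in X$ and $Y_a\subseteq X$ for $a\in D$ such that for all $\alpha,\beta\in\Aut(\Delta)$:
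\begin{enumerate}
\item[(i)] if $\alpha$ and $\beta$ agree on $F_x$, then $\xi(\alpha)(x)=\xi(\beta)(x)$;
\item[(ii)] if $\xi(\alpha)$ and $\xi(\beta)$ agree on $Y_a$, then $\alpha(a)=\beta(a)$.
\end{enumerate}
For $g\in\Emb(\Delta)$ and $x\in X$, set $\eta(g)(x):=\xi(\alpha)(x)$, where $\alpha$ is any automorphism agreeing with $g$ on $F_x$. By~(i), $\eta$ is well-defined and continuous, and it agrees with $\xi$ on the dense set $\Aut(\Delta)$. Since composition is continuous and $\mathscr M$ is closed, $\eta$ is a homomorphism into $\mathscr M$.

If $\eta(g)$ and $\eta(h)$ agree on $Y_a$, then $g(a)=h(a)$: apply~(ii) to automorphisms which agree with $g$ and $h$, respectively, on $\{a\}\cup\bigcup_{x\in Y_a}F_x$. Hence $\eta$ is injective and a homeomorphism onto its image. Lemma~\ref{lem:identity}, applied to $\Phi:=\xi^{-1}\circ\eta$, now gives $\xi=\eta$.
\end{proof}

\section{Open Problems}

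Our proofs of automatic continuity use the underlying structure only through Lemma~\ref{lem:tree}.

\begin{quest}
Which countable homogeneous structures satisfy the conclusion of Lemma~\ref{lem:tree} for all $n\geq 1$?
\end{quest}

Marimon and Pinsker~\cite{MP} have shown that for $\omega$-categorical structures, automatic homeomorphicity always lifts from the automorphism group to its closure. Theorem~\ref{thm:monoid} does not assume $\omega$-categoricity, and its proof uses the joint extension property only to produce $p$ and $q$.

\begin{quest}
Does Theorem~\ref{thm:monoid} hold without the joint extension property?
\end{quest}

\end{document}
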